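\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\partial}
\renewcommand{\l}{\lambda}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\init}{\operatorname{in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Oriented trees of maximum degree three]{The chromatic quasisymmetric function distinguishes oriented trees of maximum degree three}
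\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aval, Djenabou, and McNamara conjectured that an oriented tree $T$ is determined by its \emph{chromatic quasisymmetric function} $\X_T$. We prove this for every orientation of every tree of maximum degree at most three. Using convolution in the Hopf algebra of quasisymmetric functions, we show that $\X_T$ determines a polynomial that enumerates subtrees together with the branches around them. We then recover the branches of $T$ one at a time from the zeros and poles of specializations of this polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic quasisymmetric function} $\X_G$ of a directed graph $G$ enumerates proper colorings by the sizes of their color classes and by the number of edges along which the color increases. It was defined for labeled graphs by Shareshian and Wachs \cite{sw} and for directed graphs by Ellzey \cite{ellzey}, and it refines Stanley's chromatic symmetric function \cite{stanley}. Stanley's question of whether the latter distinguishes trees is still open (see \cite{ot}). Its directed counterpart was asked by Alexandersson and Sulzgruber \cite{as} and conjectured by Aval, Djenabou, and McNamara \cite{adm}.

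\begin{conjecture} \label{conj}
Non-isomorphic oriented trees have different chromatic quasisymmetric functions.
\end{conjecture}

Earlier work on this conjecture and its relatives has restricted either the orientation or the shape of the tree severely. Hasebe and Tsujie \cite{ht} showed that the strict $P$-partition enumerator, which is a coefficient of $\X_T$, distinguishes a class of posets containing the trees oriented toward a root. Awan and Bernardi \cite{ab} introduced a quasisymmetric $B$-polynomial that determines $\X_T$, and Narayanan and Sawant \cite{ns} showed that it distinguishes oriented paths and certain orientations of proper caterpillars. Hao and Zhu \cite{hz} studied stars, caterpillars, and paths for a noncommutative invariant.

Our main result settles Conjecture~\ref{conj} in maximum degree three.

\begin{theorem} \label{thm:main}
Let $T$ be an oriented tree in which every vertex has at most three neighbors. If $T'$ is an oriented tree with $\X_{T'} = \X_T$, then $T' \cong T$.
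\end{theorem}

No condition is placed on the orientation, the diameter, or the number of vertices of degree three. Thus the theorem covers all orientations of all binary trees and of their subdivisions. To our knowledge it is new even for the stronger invariant of Awan and Bernardi. We do not prove Conjecture~\ref{conj} for trees of larger degree.

We follow a strategy that Liu and Tang \cite{lt} used for undirected trees. They obtain Crew's generalized degree polynomial from the chromatic symmetric function by convolving linear maps, and they then isolate local information, such as the number of leaves adjacent to each vertex, by passing to zeros and poles. In the directed setting convolution is not commutative, and its commutators cut a tree along a single edge. Iterating them produces a polynomial $\Phi_T$ with enough variables that any branch $\rho$ already known to occur in $T$ can play the role of a leaf. Expanding $\Phi_T$ about a zero attached to $\rho$ then reveals what lies next to each copy of $\rho$.

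Two further ingredients have precedents. Recovering a \emph{rooted} tree by repeated factorization is a standard device (see \cite{gm, ht}), and the operation of cutting an oriented tree along an edge appears in the graph coalgebras of Sinha and Walter \cite{sinha}.

Section~\ref{sec:branch} defines $\Phi_T$ and derives it from $\X_T$. Section~\ref{sec:special} constructs the specialization attached to a branch, and Section~\ref{sec:rigid} shows that small branches can still be recognized after specializing. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{The chromatic quasisymmetric function and the branch polynomial} \label{sec:branch}

\subsection{Notation and conventions}

We write $|T|$ for the number of vertices of $T$. Subtrees are nonempty and are identified with their vertex sets.

A \emph{planted tree} $\tau$ is a rooted oriented tree together with a sign $\e_\tau = \pm 1$. Deleting an edge of an oriented tree leaves two planted trees, called \emph{branches}. Each is rooted at its endpoint of the deleted edge, and it has sign $+1$ if that edge points out of it and $-1$ otherwise. The \emph{descendants} of a planted tree are its branches that avoid the root, and its \emph{children} are the maximal descendants. A planted tree is determined by its sign and its children. For a subtree $S$ of $T$, let $\d S$ be the set of components of $T - S$, regarded as branches.

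Let $\W$ be the shuffle algebra over $\Q$ on the letters $1, 2, \dots$. The \emph{length} of a word is its number of letters, and its \emph{degree} is their sum. By Radford's theorem \cite{radford}, a shuffle algebra over $\Q$ is a polynomial ring on the Lyndon words. These include the one-letter words, which we denote by $w_1, w_2, \dots$. Put
\[
\A = \Q[u_1, u_2, \dots] \otimes \W,
\]
where $u_j$ has degree $j$, and let $t$ be a further variable of degree $1$. For $f \in \A[t]$, let $f^\circ$ be the coefficient of the empty word, and let $f^\flat$ be the result of setting every $u_j$ to zero.

Let $\d_j$ delete the last letter of a word if that letter is $j$, and send all other words to zero. This is a $\Q[u]$-linear derivation of $\A$. Put $\d_t = \sum_j t^j \d_j$. An element $f \in \A$ is determined by $f^\circ \in \Q[u]$ and $\d_t f \in t\A[t]$, and these two may be prescribed freely.

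\subsection{The branch polynomial}

For a forest $F$, let
\[
U_F = \sum_{E' \subseteq E(F)} \prod_C u_{|C|},
\]
where $C$ ranges over the components of $(V(F), E')$. For a planted tree $\tau$, define $R_\tau, F_\tau \in \A[t]$ and $\xi_\tau \in \A$ recursively by
\begin{equation} \label{eq:def}
R_\tau = t \prod_{\pi \text{ child of } \tau} F_\pi, \qquad
\xi_\tau^\circ = U_\tau, \qquad
\d_t \xi_\tau = \e_\tau R_\tau, \qquad
F_\tau = R_\tau + \xi_\tau.
\end{equation}
All three are homogeneous of degree $|\tau|$, and $R_\tau$ is monic of degree $|\tau|$ in $t$. Expanding the recursion gives
\begin{equation} \label{eq:R}
R_\tau = \sum_{S} t^{|S|} \prod_{\pi \in \d S} \xi_\pi,
\end{equation}
where $S$ ranges over the subtrees of $\tau$ containing the root. Hence $U_\tau = L(R_\tau^\circ)$, where $L$ is the $\Q[u]$-linear map with $L(t^j) = u_j$ for $j \ge 1$.

\begin{lemma} \label{lem:irred}
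Let $\tau$ be a planted tree with $n$ vertices. The generators $u_n$ and $w_n$ occur neither in $R_\tau$ nor in $\xi_\tau - u_n - \e_\tau w_n$. Consequently $\xi_\tau$ and $R_\tau + c\,\xi_\tau$ (for $c \in \Q^\times$) are irreducible, and they remain so when $u = 0$. Moreover, $\xi_\tau^\flat$ determines $\tau$.
\end{lemma}

\begin{proof}
The first statement follows from homogeneity and the fact that $R_\tau$ is monic, and it implies the second. From $\xi_\tau^\flat$ we obtain $\e_\tau R_\tau^\flat$, and hence $\e_\tau$. Factoring $R_\tau^\flat$ gives $F_\pi^\flat$, and so $\xi_\pi^\flat = F_\pi^\flat(0)$, for each child $\pi$. We conclude by induction.
\end{proof}

\begin{defn}
The \textbf{branch polynomial} of an oriented tree $T$ is
\[
\Phi_T(t) = \sum_{S} t^{|S|} \prod_{\tau \in \d S} \xi_\tau,
\]
where $S$ ranges over all subtrees of $T$.
\end{defn}

\begin{example} \label{ex:leaves}
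A branch with one vertex and sign $\e$ has $\xi = u_1 + \e w_1$. If $T$ has $n \ge 2$ vertices, with $i$ leaves that are sources and $j$ leaves that are sinks, then the coefficient of $t^{n-1}$ in $\Phi_T$ is $(i+j)u_1 + (i-j)w_1$. So $\Phi_T$ determines the one-vertex branches of $T$.
\end{example}

\subsection{Convolution}

The chromatic quasisymmetric function of an oriented forest $F$ is
\[
\X_F = \sum_\kappa q^{\operatorname{asc}(\kappa)} \prod_{v \in V(F)} x_{\kappa(v)},
\]
where $\kappa$ ranges over proper colorings by positive integers and $\operatorname{asc}(\kappa)$ counts the edges $v \to v'$ with $\kappa(v) < \kappa(v')$. Splitting the colors into an initial and a final segment shows that the convolution of two linear maps on $\QSym \otimes \Q(q)$ satisfies
\begin{equation} \label{eq:conv}
(\varphi * \psi)(\X_F) = \sum_{A \sqcup B = V(F)} q^{e(A,B)} \varphi(\X_{F|A}) \, \psi(\X_{F|B}),
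\end{equation}
where $e(A,B)$ counts the edges directed from $A$ to $B$.

\begin{proposition} \label{prop:Phi}
For every oriented tree $T$, the function $\X_T$ determines $\Phi_T$.
\end{proposition}

For rational-valued isomorphism invariants $f$ and $g$ of oriented trees, define
\[
[g,f](T) = \sum_{e \in E(T)} \big( g(T_e^+) f(T_e^-) - f(T_e^+) g(T_e^-) \big),
\]
where $T_e^\pm$ is the branch of sign $\pm 1$ at $e$. Let $\chi_j$ be the indicator function of trees with $j$ vertices. Call $f$ \emph{liftable} if there is a $\Q(q)$-linear functional $\tilde f$ on $\QSym \otimes \Q(q)$ with the following two properties. It kills $\X_F$ whenever the forest $F$ is empty or disconnected, and for each tree $T$, the value $\tilde f(\X_T)$ is a polynomial in $q$ that equals $f(T)$ at $q = 1$.

\begin{lemma} \label{lem:lift}
Each $\chi_j$ is liftable. If $f$ and $g$ are liftable, then so is $[g,f]$.
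\end{lemma}

\begin{proof}
Setting $m$ variables equal to $1$ and the rest equal to $0$ turns a quasisymmetric function into a polynomial in $m$. Let $\tilde\chi_j$ be $(-1)^{j-1}$ times the coefficient of $m$ in degree $j$, and zero in other degrees. The polynomial obtained from $\X_F$ is a product over the components of $F$, with each factor divisible by $m$. For a tree with $j$ vertices it equals $m(m-1)^{j-1}$ at $q=1$. Thus $\tilde\chi_j$ lifts $\chi_j$.

By \eqref{eq:conv}, the functional $(\tilde g * \tilde f - \tilde f * \tilde g)/(q-1)$ vanishes on empty and disconnected forests. Its value on a tree $T$ is
\[
\sum_{e} \big( \tilde g(\X_{T_e^+}) \tilde f(\X_{T_e^-}) - \tilde f(\X_{T_e^+}) \tilde g(\X_{T_e^-}) \big),
\]
so it lifts $[g,f]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Phi}]
Put $\Phi_T[f] = \sum_S f(S) \prod_{\tau \in \d S} \xi_\tau$, so that $\Phi_T = \sum_j t^j \Phi_T[\chi_j]$. By \eqref{eq:def} and \eqref{eq:R}, applying $\d_j$ to a term enlarges $S$ by an adjacent subtree with $j$ vertices, with the sign of the branch containing that subtree. Therefore
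\[
\d_j \Phi_T[f] = \Phi_T\big[[\chi_j, f]\big].
\]
By Lemma~\ref{lem:lift}, the coefficient of any word in $\Phi_T[\chi_j]$ is then equal to $\Phi_T[f]^\circ = \sum_S f(S) U_{T-S}$ for some liftable $f$ independent of $T$.

Stanley \cite[Theorem 2.5]{stanley} showed that $\X_F|_{q=1} = \sum_{E' \subseteq E(F)} (-1)^{|E'|} \prod_C p_{|C|}$, with $C$ as in the definition of $U_F$. So the algebra map $p_j \mapsto (-1)^{j-1} u_j$ sends $\X_F|_{q=1}$ to $U_F$. Extend it to a linear map $\psi$ on $\QSym$. By \eqref{eq:conv}, the value of $(\tilde f * \psi)(\X_T)$ at $q = 1$ is $\sum_S f(S) U_{T-S}$.
\end{proof}

\section{Specializing at a branch} \label{sec:special}

In this section and the next, fix a planted tree $\rho$ with $k$ vertices and sign $+1$, in which every vertex has at most two children. Write
\[
y = \xi_\rho \qquad \text{and} \qquad P = R_\rho/t.
\]
A planted tree is \emph{null} if it has a descendant isomorphic to $\rho$. It is \emph{free} if it is neither null nor isomorphic to $\rho$. We also allow the empty planted tree, with $\xi_\varnothing = F_\varnothing = 1$ and $\e_\varnothing = 0$.

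\subsection{The specialization}

Let $\A_k \subseteq \A$ be the polynomial subring built from $u_1, \dots, u_k$ and the words in the letters $1, \dots, k$. It contains every element of degree at most $k$.

\begin{proposition} \label{prop:bar}
There is a degree-preserving algebra map $f \mapsto \bar f$ from $\A$ to $\A_k$, equal to the identity on $\A_k$, such that
\[
(\bar f)^\circ = \overline{f^\circ}, \qquad
\d_t \bar f \equiv \overline{\d_t f} \pmod{tF_\rho}, \qquad
\overline{L(t^j F_\rho^\circ)} = 0 \quad (j \ge 1).
\]
\end{proposition}

\begin{proof}
Since $L(t^j F_\rho^\circ)$ is $u_{k+j}$ plus a polynomial in earlier variables, the last condition defines an algebra map on $\Q[u]$. We extend it by induction on degree. The coefficients of $\d_t f$ have smaller degree than $f$. So we may let $\bar f$ be the element with $(\bar f)^\circ = \overline{f^\circ}$ for which $\d_t \bar f$ is the remainder of $\overline{\d_t f}$ modulo $tF_\rho$. This remainder is divisible by $t$ and has degree at most $k$ in $t$, so $\bar f \in \A_k$. Elements of $\A_k$ are fixed.

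By induction and the Leibniz rule, $\d_t \overline{fg}$ and $\d_t(\bar f \bar g)$ are congruent modulo $tF_\rho$. Both have degree at most $k$ in $t$, so they are equal. Hence $\overline{fg} = \bar f \bar g$.
\end{proof}

We next adjoin a root of $F_\rho$. Let $\B = \A_k[t]/(F_\rho)$, let $a$ be the image of $t$, and let $K$ be the fraction field of $\B$. The ring $\B$ is free over $\A_k$ with basis $1, a, \dots, a^{k-1}$. If $\C$ is the subring of $\A_k$ obtained by omitting the generator $u_k$, then Lemma~\ref{lem:irred} gives descriptions as polynomial rings:
\begin{equation} \label{eq:rings}
\A_k = \C[y], \qquad \B = \C[a], \qquad y = -aP(a).
\end{equation}
Define a derivation $D \colon \A_k \to \B$ by $Df = \sum_{j \le k} a^j \d_j f$, and extend it to fractions. Then
\begin{equation} \label{eq:D}
D \bar\xi_\tau = \e_\tau \bar R_\tau(a) \qquad \text{and} \qquad Dy = -y.
\end{equation}
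The kernel of $D$ consists of the rational functions of $u_1, \dots, u_k$. Indeed, if $D(f/g) = 0$ with $f, g$ coprime, then $g\,\d_j f = f\,\d_j g$ for each $j$. So $f \mid \d_j f$ and $g \mid \d_j g$, which forces $\d_j f = \d_j g = 0$ by degree. All of this except \eqref{eq:rings} applies equally with $u = 0$, where the kernel is $\Q$.

\begin{lemma} \label{lem:null}
If $\tau$ is null, then $\bar\xi_\tau = 0$. If $\tau$ is free, then $\bar\xi_\tau$, $\bar R_\tau(a)$, and $\bar F_\tau(a)$ are nonzero, even when $u = 0$.
\end{lemma}

\begin{proof}
We use induction. A null $\tau$ has a child that is null or isomorphic to $\rho$, so $tF_\rho$ divides $\bar R_\tau$. Proposition~\ref{prop:bar} then gives $\d_t \bar\xi_\tau = 0$ and $\bar\xi_\tau^\circ = 0$.

Now let $\tau$ be free and set $u = 0$. Its children are free, so $\bar R_\tau(a) \ne 0$, and $\bar\xi_\tau \ne 0$ by \eqref{eq:D}. If $\bar F_\tau(a) = 0$, then $D\bar\xi_\tau = -\e_\tau \bar\xi_\tau$, so $\bar\xi_\tau = c\,y^{\e_\tau}$ with $c \in \Q$. This forces $\e_\tau = 1$, $|\tau| = k$, and $c = 1$. Then $\tau \cong \rho$ by Lemma~\ref{lem:irred}, a contradiction.
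\end{proof}

For $\tau$ that is not null, we can therefore define elements of $K$ by
\[
\zeta_\tau = \frac{D\bar\xi_\tau}{\bar\xi_\tau}
\qquad \text{and} \qquad
r_\tau = \frac{\bar F_\tau(a)}{\bar\xi_\tau} = 1 + \e_\tau \zeta_\tau.
\]
Note that $r_\tau = 0$ exactly when $\tau \cong \rho$.

We will detect signs with the map $N \colon \A_k \to \Q[u]$ given by $Nf = L((\d_t f)^\circ)$. By the Leibniz rule, Proposition~\ref{prop:bar}, and the identity $U_\tau = L(R_\tau^\circ)$, it satisfies
\begin{equation} \label{eq:N}
N(fg) = f^\circ Ng + g^\circ Nf \qquad \text{and} \qquad N\bar\xi_\tau = \e_\tau \bar\xi_\tau^\circ.
\end{equation}

\subsection{Orders of vanishing} \label{subsec:order}

Filter $\B$ by the ideals generated by the words of length at least $m$, for $m \ge 0$. The associated graded ring is the domain $\A_k[t]/(F_\rho^\circ)$, so the filtration defines a valuation on $K$. We call it the \emph{generic order}. The order of $\sum_{j<k} f_j a^j$ is the least length of a word occurring in some $f_j \in \A_k$. It follows that for nonzero $f \in \A_k$,
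\begin{equation} \label{eq:order}
Df/f \text{ has order } {-1} \text{ if } f^\circ = 0, \text{ and has nonnegative order otherwise.}
\end{equation}

We may instead first set $u_1 = \dots = u_{k-1} = 0$. Call the resulting quotient of $\A_k$ the \emph{special ring} $\A'$, and write $u = u_k$ there. Now $F_\rho^\circ = t^k + u$, which is still irreducible. So we obtain a second valuation satisfying \eqref{eq:order}. We denote it by $\ord$, and we denote its initial forms by $\init$. By Lemma~\ref{lem:null}, $r_\tau$ remains defined and nonzero over $\A'$ for every free $\tau$.

Call $\tau$ \emph{primitive} if $k$ divides $|\tau|$ but does not divide the size of any descendant of $\tau$. Call a letter \emph{small} if it is less than $k$.

\begin{lemma} \label{lem:orders}
Let $\tau$ be free and nonempty, and work over $\A'$.
\begin{enumerate}[label=(\roman*)]
\item If $\tau$ is not primitive, then $\bar\xi_\tau^\circ = 0$ and $\ord r_\tau = -1$.
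\item If $\tau$ is primitive and $|\tau| = dk$, then $\bar\xi_\tau^\circ = -(-u)^d$ and $\ord r_\tau \ge 1$. The coefficient of $w_k$ in the length-one part of $r_\tau$ is $(\e_\tau - d)/u$. Modulo words containing a small letter, we have $y = u + w_k$ and
\begin{equation} \label{eq:curve}
\bar R_\tau(a) = (-y)^d, \qquad
\bar\xi_\tau = -(-u)^d + \frac{\e_\tau}{d}\big( (-u)^d - (-y)^d \big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo words containing a small letter, every homogeneous element of $\A'$ whose degree is not divisible by $k$ vanishes. So in that quotient $F_\rho = t^k + y$, and $\bar R_\tau = t^{dk}$ when $\tau$ is primitive. The recurrence $\bar u_{j+k} = -u\,\bar u_j$ gives $\bar\xi_\tau^\circ = -(-u)^d$. Reducing $t^{dk}$ modulo $tF_\rho$ gives $\d_k \bar\xi_\tau = \e_\tau(-y)^{d-1}$. This proves \eqref{eq:curve}. Adding its two formulas gives $(\e_\tau - d)(-u)^{d-1} w_k + O(w_k^2)$, which proves the rest of (ii).

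In (i), the vanishing of $\bar\xi_\tau^\circ$ follows from homogeneity unless $\tau$ has a primitive descendant $\pi$. In that case $\bar F_\pi^\circ$ is divisible by $t^k + u$. Passing from $\pi$ up to $\tau$ one vertex at a time, we find that each $\bar R^\circ$ is divisible by $t(t^k+u)$, and so each $\bar\xi^\circ$ vanishes. Now apply \eqref{eq:order}.
\end{proof}

Since $r_\varnothing = 1$, the value of $\ord r_\tau$ tells us whether $\tau$ is empty, primitive, or neither.

\section{Recognizing small branches} \label{sec:rigid}

The specialization does not alter $F_\l$ when $|\l| \le k$, but we have little control over its effect on larger branches. The two results of this section show that a large branch cannot pass for a small one. We write $f \doteq g$ if $f$ is a nonzero rational multiple of $g$.

\subsection{Ratios}

\begin{proposition} \label{prop:ratio}
Let each of $\l$ and $\beta$ be free or empty, with $|\l| \le k$. If $r_\beta = \pm r_\l$, then the sign is $+$ and $\beta \cong \l$.
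\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orders}, if one of the two is empty then so is the other. So assume that neither is.

Suppose that $r_\beta = r_\l$. Then $\bar\xi_\beta^{\,\e_\beta} = c\,\xi_\l^{\e_\l}$ with $c \in \ker D$. Since $\xi_\l$ is a prime not lying in $\Q[u]$, the signs agree and $\bar\xi_\beta/\xi_\l \in \Q[u]$. This quotient is homogeneous and is nonzero at $u = 0$, so it is a constant. Hence $|\beta| = |\l|$ and $\beta \cong \l$.

Now suppose that $r_\beta = -r_\l$. Then $\bar\xi_\beta^{\,\e_\beta} \xi_\l^{\e_\l} y^{-2} \in \ker D$, and the same reasoning gives
\[
\e_\beta = 1, \qquad \e_\l = -1, \qquad \bar\xi_\beta \doteq y^2 \xi_\l.
\]
If $|\l| = k$, then $\beta$ is primitive with $d = 3$, and the coefficients of $w_k$ in Lemma~\ref{lem:orders}(ii) are both $-2/u$. This contradicts $r_\beta = -r_\l$. So $|\l| < k$.

For the rest of the proof, polynomials in $t$ are evaluated at $a$, and we factor in $\C[a]$. Put $G = R_\l + 2\xi_\l$. Applying $D$ gives $\bar R_\beta \doteq y^2 G$, that is,
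\[
\prod_{\tau \text{ child of } \beta} \bar F_\tau \doteq a P^2 G.
\]
The right side is divisible by $a$ exactly once. If $\bar\xi_\tau = y^d A$ with $y \nmid A$, then
\[
\bar F_\tau = y^d\big( (1 - \e_\tau d) A + \e_\tau DA \big),
\]
where $a$ divides $DA$ but not $A$. This is divisible by $a$ exactly once only if $d = 1$ and $\e_\tau = -1$. So some child has $\bar\xi_\tau = yA$ and $\bar F_\tau = y(2A - DA)$. It follows that $2A - DA$ divides $PG$, and \eqref{eq:N} gives $NA = -2A^\circ$.

The prime factors of $PG$ are indexed by $\l$ and by the children of $\rho$, so there are at most three. Let $J$ index those that make up $2A - DA$. Reducing modulo $a$ shows that, after rescaling $A$,
\[
A = \prod_{\pi \in J} \xi_\pi + yA_1
\]
for some homogeneous $A_1 \in \A_k$. Reading $NA = -2A^\circ$ modulo $y^\circ$ gives $\sum_{\pi \in J} \e_\pi = -2$. Hence $J$ has two elements, both of sign $-1$, and $NA_1 = -3A_1^\circ$.

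If $J$ consists of two children of $\rho$, then $A$ has degree $k-1$, so $A_1 = 0$. Then $2A - DA$ has degree less than $k-1$ in $a$, although it is a constant multiple of $P$. So $J$ consists of $\l$ and one child $\pi$ of $\rho$, and $2A - DA = F_\pi G$. Subtracting the contribution of $\xi_\pi \xi_\l$ leaves
\[
y(3A_1 - DA_1) = R_\pi F_\l.
\]
The prime $F_\pi$ divides $y$ but not $R_\pi$, so $F_\l = F_\pi$. Therefore $3A_1 - DA_1$ divides $R_\pi/a$. Thus $A_1$ has degree less than $k$, and setting $a = 0$ shows that it is a nonzero multiple of a product of at most two factors $\xi_\tau$. By \eqref{eq:N}, this is incompatible with $NA_1 = -3A_1^\circ$.
\end{proof}

\subsection{Products of two factors}

Choose a total order on the $\Q$-vector space $\W[t]$, compatible with its linear structure, in which every element has the same sign as its component of least word length. We call such an order \emph{admissible}. Order planted trees first by size and then by $F_\tau^\flat$. By Lemma~\ref{lem:irred}, this is a total order $\prec$ on isomorphism classes.

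\begin{proposition} \label{prop:pair}
Let $\l, \gamma, \beta, \beta'$ be planted trees, possibly empty, none of which is null. Suppose that $\l \preceq \rho$ and $\bar F_\l \bar F_\gamma = \bar F_\beta \bar F_{\beta'}$. Then, after possibly exchanging $\beta$ and $\beta'$, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\beta \cong \l$;
\item $|\beta| = |\l| = k$, $\beta \succ \rho$, and $|\gamma| > k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:null}, the two sides contain equally many copies of $\rho$. This gives (i) if $\l \cong \rho$. If $\gamma \cong \rho$ or $\gamma$ is empty, then after cancellation all sizes are at most $k$, and (i) follows from Lemma~\ref{lem:irred}. So assume that all four trees are free or empty, and that $\gamma$ is nonempty.

Use the subscripts $1, 2, 3, 4$ for $\l, \gamma, \beta, \beta'$, and omit the bars. Setting $t = 0$ and $t = a$ gives
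\begin{equation} \label{eq:pair}
\xi_1 \xi_2 = \xi_3 \xi_4, \qquad \zeta_1 + \zeta_2 = \zeta_3 + \zeta_4, \qquad r_1 r_2 = r_3 r_4.
\end{equation}

Suppose first that $\e_1 + \e_2 = \e_3 + \e_4$. If $\l$ is empty, then by parity so is one of $\beta, \beta'$. Otherwise all four are nonempty. The elements $\e_j r_j = \e_j + \zeta_j$ then have the same sum and product for $j = 1, 2$ as for $j = 3, 4$. So $r_1$ equals $\pm r_3$ or $\pm r_4$, and Proposition~\ref{prop:ratio} gives (i).

From now on assume that $\e_1 + \e_2 \ne \e_3 + \e_4$. Applying $N$ to $\xi_1\xi_2 = \xi_3\xi_4$ gives
\begin{equation} \label{eq:vanish}
\xi_2^\circ = 0,
\end{equation}
and in particular $|\gamma| > k$. We may assume that $\xi_4^\circ = 0$. Then $\ord r_2 = \ord r_4 = -1$, so $\ord r_1 = \ord r_3$. If $\l$ is empty, then $\beta$ is empty and (i) holds. Two cases remain.

\medskip
\noindent\emph{Case 1: $0 < |\l| < k$.} We show that this case cannot occur. All four $r_j$ have $\ord r_j = -1$, and $\init r_j = \e_j D_0(\init \xi_j)/\init \xi_j$. Here $D_0 = \sum_{i \le k} t^i \d_i$ is a locally nilpotent derivation of $\A'[t]/(t^k+u)$. The ring map $\exp(zD_0)$ sends $\init \xi_j$ to a polynomial in $z$ of some degree $d_j \ge 1$, so it sends $\init r_j$ to $\e_j d_j/z + O(z^{-2})$. Hence $\e_1\e_2 d_1 d_2 = \e_3\e_4 d_3 d_4$, and so $\e_1\e_2 = \e_3\e_4$. Therefore $\e_1 = \e_2 = s$ and $\e_3 = \e_4 = -s$ for some $s = \pm 1$. Eliminating $\zeta_2$ from \eqref{eq:pair} gives
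\begin{equation} \label{eq:mismatch}
(\zeta_3 - \zeta_1 - 2s)(\zeta_4 - \zeta_1 - 2s) = 4(1 + s\zeta_1).
\end{equation}
We now treat the subscripts $3$ and $4$ symmetrically.

Suppose that $s = -1$. The element $\xi_1 \in \C$ is prime in both $\A_k$ and $\B$, and $\zeta_1$ has a simple pole along it. Let $\nu_j$ be its multiplicity in $\xi_j$. Comparing double poles in \eqref{eq:mismatch} gives $(\nu_3 - 1)(\nu_4 - 1) = 0$, say $\nu_3 = 1$. Put $A = \xi_3/\xi_1$. Comparing simple poles shows that $\nu_4 \ne 1$ and
\[
DA \equiv -mA \pmod{\xi_1}, \qquad \text{where } m = 2 + \frac{4}{\nu_4 - 1}.
\]
Since $Dy = -y$, this means that $y\,\d_j A \equiv mA\,\d_j y \pmod{\xi_1}$ for all $j$. The derivation $\d_k$ is locally nilpotent on the domain $\A_k/(\xi_1)$, and $\d_k y = 1$. So this domain is a polynomial ring in $y$ over the kernel of $\d_k$, and therefore $m \ge 0$. Thus $\nu_4 \ge 2$ and $m > 2$.

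Over $\A'$ we have $\xi_1^\circ = 0$, so \eqref{eq:order} applied to $\xi_4/\xi_1$ gives $\ord(\zeta_4 - \zeta_1) = -1$. Then \eqref{eq:mismatch} shows that $\ord(DA/A) \ge 0$, so $A^\circ \ne 0$ over $\A'$. The congruences above give $NA = mA^\circ$ over $\A'$. But applying \eqref{eq:N} to $\xi_3 = \xi_1 A$ in $\A_k$ gives $NA = 2A^\circ$, a contradiction.

Suppose that $s = 1$. Let $\C'$ be obtained from $\C$ by inverting $P(0)$ and $\xi_1$. By \eqref{eq:rings}, $\C'[[a]] = \C'[[y]]$, and $\delta = -y^{-1}D$ extends to a derivation of this ring with $\delta y = 1$. Taylor's formula gives $\C'[[y]] = \mathcal{E}[[y]]$, where $\mathcal{E} = \ker \delta \cong \C'$ is a unique factorization domain. For $j = 3, 4$, write $\xi_j = c_j f_j$, where $c_j \in \mathcal{E}$ and the coefficients of $f_j \in \mathcal{E}[[y]]$ have no common prime factor. Then $\zeta_j = -y\,\delta f_j/f_j$, while $\zeta_1 \in y\,\mathcal{E}[[y]]$.

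Reduce \eqref{eq:mismatch} modulo any prime element of $\mathcal{E}$, and let $n_j$ be the order in $y$ of the reduction of $f_j$. The constant terms give $(n_3 + 2)(n_4 + 2) = 4$, so $n_3 = n_4 = 0$. Hence $f_3$ and $f_4$ are units, and $\zeta_3, \zeta_4 \in \C'[[a]]$. The two inverted elements have generic order zero, so $\zeta_3$ and $\zeta_4$ have nonnegative generic order. By \eqref{eq:order}, $\xi_3^\circ \xi_4^\circ \ne 0$, which contradicts \eqref{eq:vanish}.

\medskip
\noindent\emph{Case 2: $|\l| = k$.} Here $\l$ is primitive, and hence so is $\beta$; say $|\beta| = dk$. By \eqref{eq:pair} we have $\init \zeta_2 = \init \zeta_4$, and so $\init r_3 = \e_2\e_4 \init r_1$. Lemma~\ref{lem:orders}(ii) now gives
\[
d - \e_3 = \e_2\e_4(1 - \e_1).
\]

If $\e_1 = 1$, then $d = \e_3 = 1$, so $\e_2 \ne \e_4$ and $\init r_3 = -\init r_1$. Over $\A'$, the numerators of $r_1$ and $r_3$ are $(F_\l^\flat - F_\rho^\flat)(a)$ and $(F_\beta^\flat - F_\rho^\flat)(a)$, which have degree less than $k$ in $a$. Both denominators have initial form $u$. So $F_\l^\flat - F_\rho^\flat$ and $F_\beta^\flat - F_\rho^\flat$ have opposite signs in our admissible order. Since $\l \prec \rho$, we obtain (ii).

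If $\e_1 = -1$, then $\e_2 = \e_4$, so $\e_3 = 1$ and $d = 3$. We rule this out. Solving \eqref{eq:pair} gives
\[
\zeta_4 = -\e_4 + \frac{(1 - \zeta_1)(\zeta_3 - \zeta_1)}{\zeta_1 + \zeta_3}.
\]
Repeat the construction of Section~\ref{subsec:order} over $\A'$, grading words by their number of small letters instead of their length. The associated graded ring is $\A'[t]/(t^k + Y)$, where $Y = u + w_k$. By \eqref{eq:curve}, $\zeta_1$ and $\zeta_3$ have order zero, with initial forms
\[
\frac{Y}{2u - Y} \qquad \text{and} \qquad \frac{-3Y^3}{2u^3 + Y^3},
\qquad \text{whose sum is} \qquad
\frac{2Y(Y-u)^2(2Y+u)}{(2u-Y)(2u^3+Y^3)}.
\]
So the initial form of $\zeta_4$ is a function $\phi \in \Q(u, Y)$ with $\phi = 2u/(Y-u) + O(1)$ near $Y = u$.

Let $f \in \A'$ be the initial form of $\xi_4$. Take initial forms in $D\xi_4 = \zeta_4 \xi_4$ and compare coefficients of $1$ in the basis $1, t, \dots, t^{k-1}$. Since $\d_k$ preserves the present grading, we obtain $-Y\d_k f = \phi f$. But $f$ is a polynomial in $Y$ over the kernel of $\d_k$, so $\d_k f/f$ has nonnegative residue at $Y = u$. The residue of $-\phi/Y$ there is $-2$, a contradiction.
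\end{proof}

\section{Recovering a tree from its branch polynomial} \label{sec:proof}

\subsection{The hull of a branch} \label{subsec:hull}

Keep $\rho$ as above. Let $T$ be an oriented tree of maximum degree at most three that has at least $2k+2$ vertices and has a branch isomorphic to $\rho$. We call each such branch a \emph{copy}. Let $m_v$ be the number of copies in $\d\{v\}$, and call $v$ \emph{marked} if $m_v \ge 1$. The \emph{hull} $H$ is the smallest subtree containing all marked vertices, and the members of $\d H$ are the \emph{hanging} branches.

A branch with at most $k$ vertices contains no marked vertex, since the corresponding copy would either lie properly inside it or contain its complement. In particular, every copy is hanging. Every other hanging branch is free.

If $|H| \ge 2$, each leaf of $H$ is the root of a branch that meets $H$ only in that leaf. We call this branch an \emph{end}. Its children are a copy of $\rho$ and one other planted tree $\beta$, possibly empty, which is not null. If the end has sign $\e$, we say that it has \emph{type} $(\e, \beta)$.

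\begin{proposition} \label{prop:hull}
Let $T$ and $T'$ be two such trees, with hulls $H$ and $H'$, and suppose that $\Phi_T = \Phi_{T'}$.
\begin{enumerate}[label=(\roman*)]
\item We have $|H| = |H'|$, and the product of $\bar F_\tau$ over the hanging branches is the same for both trees.
\item If $|H| \ge 2$, then the polar part at $t = a$ of
\[
\sum_{\text{ends}} \frac{\e\,\bar\xi_\beta}{t F_\rho \bar F_\beta}
\]
is the same for both trees, where $(\e,\beta)$ denotes the type of the end.
\item If $H$ has an unmarked vertex, then so does $H'$. In that case there is a bijection between the ends of $T$ and those of $T'$ under which corresponding types satisfy $(\e', r_{\beta'}) = \pm(\e, r_\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h = |H|$. The subtrees containing $H$ contribute $t^h \prod_{\tau \in \d H} \bar F_\tau$ to $\bar\Phi_T$. Any other subtree $S$ misses a marked vertex. Then either $\d S$ contains a null branch, so that $S$ contributes zero, or $S$ lies inside a copy, so that $|S| \le k$. Thus the first contribution is obtained from $\bar\Phi_T$ by discarding its remainder modulo $tF_\rho$. Since $\bar F_\tau(0) \ne 0$ for hanging $\tau$, this proves (i).

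Now let $h \ge 2$. We expand $\Phi_T$ about its specialization. Apply the deconcatenation coproduct $\A \to \A \otimes \W$, followed by $f \mapsto \bar f$ on the first factor. This gives an algebra map $f \mapsto \hat f$ from $\A$ to $K \otimes \W$. It commutes with each $\d_j$, acting on the second factor, and the coefficient of the empty word in $\hat f$ is $\bar f$. For the rest of this proof, orders and initial forms refer to degree in $\W$, with $K$ in degree zero.

For null $\tau$, let $\tau^*$ be the planted subtree, with the same sign, formed by the root of $\tau$ and the roots of its null descendants. We claim that the initial form of $\hat\xi_\tau$ is
\begin{equation} \label{eq:core}
\xi_{\tau^*}^\flat \prod_{\pi} \bar\xi_\pi,
\end{equation}
where $\pi$ ranges over the components of $\tau - \tau^*$. To see this, give $t$ degree $1$. A child $\pi$ that is not null has $\hat F_\pi$ with initial form $\bar\xi_\pi \ne 0$. So by induction $\hat R_\tau$ has initial form $R_{\tau^*}^\flat \prod_\pi \bar\xi_\pi$. The claim follows from $\d_t \hat\xi_\tau = \e_\tau \hat R_\tau$ and $\bar\xi_\tau = 0$.

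Group the subtrees $S$ according to $B = S \cap H$. For nonempty $B$, the group contributes
\begin{equation} \label{eq:group}
t^{|B|} \prod_{\substack{\tau \in \d B \\ \tau \text{ hanging}}} \hat F_\tau \prod_{\substack{\tau \in \d B \\ \tau \cap H \ne \varnothing}} \hat\xi_\tau
\end{equation}
to $\hat\Phi_T$. In the second product $\tau^* = \tau \cap H$, so that product has order $h - |B|$. If $S \cap H$ is empty, then some $\tau \in \d S$ has $\tau^* \supseteq H$, so $S$ contributes in order at least $h$.

Consequently, only $B = H$ contributes in order zero. In order one we also have the sets $B$ obtained by deleting a leaf of $H$. The coefficient of $w_1$ in $\hat\Phi_T$, divided by $\bar\Phi_T$, is therefore
\[
\sum_{\tau \in \d H} \frac{\overline{\d_1 F_\tau}}{\bar F_\tau} + y \sum_{\text{ends}} \frac{\e\,\bar\xi_\beta}{t F_\rho \bar F_\beta}.
\]
In the first sum, the free branches give terms that are regular at $t = a$, and the number of copies is determined by (i). This proves (ii).

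For (iii), expand about $t = a$, giving $t - a$ degree $1$. If $\tau$ is free, then $\hat F_\tau$ has order zero. Since $a$ is a simple root of $F_\rho$, the initial form of $t\hat F_\rho$ is $yz$, where $z$ is a linear form in $t - a$ and $w_1$ that involves $t - a$. We use $z$ as a variable in place of $t - a$. The order of \eqref{eq:group} is now
\[
h - \sum_{v \in B} (1 - m_v).
\]
Let $V_0$ be the set of unmarked vertices of $H$. If $V_0$ is empty, then $\hat\Phi_T$ has order at least $h$.

Otherwise, let $B_0$ be the smallest subtree containing $V_0$. Since $T$ has maximum degree at most three, every vertex with $m_v \ge 2$ is a leaf of $H$, and so lies outside $B_0$. The least order of a group is thus $h - |V_0|$, and it is attained only when $B \supseteq B_0$. The groups with $B \supseteq B_0$ sum to $t^{|B_0|} \prod_{\tau \in \d B_0} \hat F_\tau$.

Marked vertices have at most two neighbors in $H$. So each $\tau \in \d B_0$ that meets $H$ does so in a path $\pi = \tau^*$ of marked vertices, running from the root of $\tau$ to a leaf of $H$. These paths correspond bijectively to the ends. Suppose that $\pi$ has $j$ vertices and that its end has type $(\e, \beta)$. Each of the other $j-1$ vertices carries one copy and no other hanging branch. By \eqref{eq:core} and induction along the path, $\hat F_\tau$ has initial form $y^j \bar\xi_\beta\,\Gamma$, where
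\[
\Gamma = F_\pi^\flat(z) + (r_\beta - 1) z^j.
\]
It follows that $\hat\Phi_T$ has order exactly $h - |V_0|$, which proves the first claim of (iii). Its initial form is a nonzero scalar times a power of $z$ times the product of the polynomials $\Gamma$.

Each $\Gamma$ is $\pm w_j$ plus terms not involving $w_j$, so it is irreducible in $K \otimes \W[z]$. Unique factorization therefore matches the ends of $T$ with those of $T'$ so that $\Gamma' = \pm\Gamma$. If $\Gamma' = \Gamma$, then setting $z = 0$ gives $\pi' \cong \pi$, and so $\e' = \e$ and $r_{\beta'} = r_\beta$. If $\Gamma' = -\Gamma$, then $\xi_{\pi'}^\flat = -\xi_\pi^\flat$, so $R_{\pi'}^\flat = R_\pi^\flat$ and
\[
2R_\pi^\flat(z) + (r_\beta + r_{\beta'} - 2)z^j = 0.
\]
The coefficient of $z$ in $R_\pi^\flat$ is nonzero, so $j = 1$. Then $\e' = -\e$ and $r_{\beta'} = -r_\beta$.
\end{proof}

\subsection{Proof of the main theorem}

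\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n = |T| = |T'|$; we may assume that $n \ge 2$. The chromatic symmetric function $\X_T|_{q=1}$ determines the degree sequence of a tree \cite[Corollary 5]{mmw}, so $T'$ also has maximum degree at most three. By Proposition~\ref{prop:Phi}, $\Phi_T = \Phi_{T'}$.

Suppose that $T \not\cong T'$. A branch with $n-1$ vertices determines the whole tree, so some planted tree occurs as a branch of exactly one of $T$ and $T'$. Consider the smallest such planted trees. By Example~\ref{ex:leaves}, they have at least two vertices. Fix an admissible order, and among them choose $\sigma$ whose greatest child $\rho$ is as great as possible. Say that $\sigma$ occurs in $T$. Let $\l \preceq \rho$ be its other child, possibly empty, and put $k = |\rho|$. By minimality, $\rho$ occurs in both trees.

Reversing all edges replaces $\X_T(q)$ with $q^{n-1}\X_T(1/q)$. It also multiplies each word of length $m$ in $F_\tau$ by $(-1)^m$, and this carries admissible orders to admissible orders. So we may assume that $\e_\rho = 1$.

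Suppose that $n \le 2k+1$, and in either tree let $v$ be a vertex to which a copy of $\rho$ is attached. Every subtree avoiding $v$ has at most $k$ vertices. So the quotient of $\Phi_T$ by $tF_\rho$ is the product of $F_\tau$ over the other branches in $\d\{v\}$. Lemma~\ref{lem:irred} then gives $T \cong T'$. Hence $n \ge 2k+2$, and Section~\ref{subsec:hull} applies to both trees. The root of $\sigma$ is marked, and neither $\rho$ nor $\l$ contains a marked vertex. So if $|H| \ge 2$, then $\sigma$ is an end of type $(\e_\sigma, \l)$. We obtain a contradiction by finding $\sigma$ in $T'$.

\medskip
\noindent\emph{Case 1: $H$ has an unmarked vertex.} Suppose that $\l \not\cong \rho$. By Proposition~\ref{prop:hull}(iii), $T'$ has an end of type $(\e, \beta)$ with $(\e, r_\beta) = \pm(\e_\sigma, r_\l)$. By Proposition~\ref{prop:ratio}, this end is isomorphic to $\sigma$.

Suppose instead that $\l \cong \rho$. Then Proposition~\ref{prop:hull}(iii) shows that the two trees have equally many ends with two copies as children. The double pole in Proposition~\ref{prop:hull}(ii) shows that the signs of these ends have the same sum. So again $\sigma$ occurs in $T'$.

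\medskip
\noindent\emph{Case 2: every vertex of $H$ is marked.} The same is then true of $H'$, so both hulls are paths, possibly with one vertex. Set aside one copy at each hull vertex. At most two hanging branches remain in each tree, and if the hull has two leaves, then at most one remains at each. Call them $\l, \gamma$ in $T$ and $\beta, \beta'$ in $T'$, allowing empty ones. Proposition~\ref{prop:hull}(i) gives $\bar F_\l \bar F_\gamma = \bar F_\beta \bar F_{\beta'}$.

If Proposition~\ref{prop:pair}(ii) holds, then $T'$ has a branch with children $\rho$ and $\beta$. It has the same size as $\sigma$ and a greater child, so by the choice of $\sigma$ it also occurs in $T$. Then $\beta$ is isomorphic to a hanging branch of $T$. This is impossible because $\beta \succ \rho \succeq \l$ and $|\gamma| > k$. So we may assume that $\beta \cong \l$, and hence $\bar F_{\beta'} = \bar F_\gamma$.

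If $|H| = 1$, then $\gamma$ is the complement of $\sigma$, so it is nonempty. By \eqref{eq:D}, $\e_{\beta'} = \e_\gamma$. Thus the complement of $\beta'$ in $T'$ is isomorphic to $\sigma$.

If $|H| \ge 2$, let the ends of $T$ have types $(\e_1, \l)$ and $(\e_2, \gamma)$, with the first being $\sigma$. Let those of $T'$ have types $(\e_1', \l)$ and $(\e_2', \beta')$. We are done unless $\e_1' = -\e_1$. In that case, Proposition~\ref{prop:hull}(ii) says that
\[
\frac{2\e_1 \xi_\l}{F_\rho F_\l} + \frac{(\e_2 - \e_2')\bar\xi_{\beta'}}{F_\rho \bar F_{\beta'}}
\]
is regular at $t = a$. So $\e_2' = -\e_2$, and the two terms have poles of the same order. If the poles are double, then $\beta' \cong \rho \cong \l$ and $\e_2' = \e_1$. If they are simple, then $r_{\beta'} = \e_1 \e_2' r_\l$, and Proposition~\ref{prop:ratio} again gives $\beta' \cong \l$ and $\e_2' = \e_1$. Either way, the second end of $T'$ is isomorphic to $\sigma$.
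\end{proof}

\subsection{Future work}

Propositions~\ref{prop:Phi} and \ref{prop:bar} and Lemma~\ref{lem:null} do not use the degree bound. Two difficulties arise in larger degree. First, an interior vertex of the hull may carry several copies of $\rho$, so the initial form in Proposition~\ref{prop:hull} need not be a product. Second, one needs versions of Propositions~\ref{prop:ratio} and \ref{prop:pair} with more factors. This suggests the following question.

\begin{question}
Let $\rho$ be an arbitrary planted tree. Is $\bar F_\tau$ irreducible for every free $\tau$, and does it determine $\tau$?
\end{question}

A positive answer would show that two oriented trees with the same chromatic quasisymmetric function and a common branch $\rho$ have the same hanging branches with respect to $\rho$.

\end{document}
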